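\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{{\sf g}}
\newcommand{\WOP}{{\rm WOP}}
\newcommand{\WO}{{\rm WO}}
\newcommand{\RCA}{{\rm RCA}_{0}}
\newcommand{\ACA}{{\rm ACA}_{0}}
\newcommand{\ATR}{{\rm ATR}_{0}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\cut}{\mathbin{\upharpoonright}}

\title{Derivatives of normal functions and $\omega$-models\\ without cut elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Arai's theorem that the well-ordering principle for the
derivative $\g'$ of a normal function $\g$ holds exactly when every set lies in a
countable coded $\omega$-model of the principle for $\g$. The proof uses no
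derivations. A recursion on finite arrays of numbers yields a descending sequence in
$\g'(\Lambda)$, where $\Lambda$ is the Kleene--Brouwer ordering of a tree whose paths
give the required models.
\end{abstract}

\section{Well-ordering principles}

The subject of this note is the strength of the statement that a computable operation
$\g$ on linear orderings preserves well-foundedness. For subsystems of second-order
arithmetic we follow \cite{Simpson}.

\begin{definition}
$\WO(X)$ says that $X$ is a linear ordering of a subset of $\mathbb{N}$ with no infinite
descending sequence, and
\[
\WOP(\g) :\Leftrightarrow \forall X\,\bigl(\WO(X)\to\WO(\g(X))\bigr).
\]
\end{definition}

Over $\RCA$ it makes no difference if $\WO$ is defined by transfinite induction for sets
instead. The first result on such principles concerns the lexicographic ordering
$\omega^{X}$ of the finite non-increasing sequences from $X$.

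\begin{theorem}[Girard \cite{Girard}, see also \cite{Hirst}]\label{th:Girard}
$\RCA$ proves that $\WOP(\lambda X.\omega^{X})$ and $\ACA$ are equivalent.
\end{theorem}

Faster functions lead to $\omega$-models.

\begin{definition}
A \emph{countable coded $\omega$-model} is a set $M$, regarded as the structure with the
given natural numbers and the sets $(M)_{n}=\{m:\langle n,m\rangle\in M\}$.
For a theory $T$, the statement $T^{+}$ says that every set belongs to a countable coded
$\omega$-model of $T$.
\end{definition}

\begin{theorem}\label{th:known}
The following equivalences hold over $\ACA$.
\begin{enumerate}
\item {\rm (Marcone and Montalb\'an \cite{MM}, Afshari and Rathjen \cite{AR})}\\
$\WOP(\lambda X.\varepsilon_{X})\leftrightarrow(\ACA)^{+}$.
\item {\rm (Rathjen \cite{Rathjen})}
$\WOP(\lambda X.\Gamma_{X})\leftrightarrow(\ATR)^{+}$.
\end{enumerate}
\end{theorem}

The \emph{derivative} $\g'$ of a normal function $\g$ enumerates its fixed points.
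Thus $\varepsilon$ is the derivative of $\alpha\mapsto\omega^{\alpha}$, and $\Gamma$ is the
derivative of $\alpha\mapsto\varphi\alpha0$, whose well-ordering principle is equivalent to
$\ATR$ by a theorem of H.~Friedman (see \cite{MM}). Arai \cite{Arai1} found the law behind
Theorem \ref{th:known}: for normal functions given by suitable term structures,
\begin{equation}\label{eq:law}
\ACA\vdash\ \WOP(\g')\leftrightarrow(\ACA+\WOP(\g))^{+}.
\end{equation}

His proof of the direction from left to right searches for a derivation in
$\omega$-logic. It then removes the inferences for $\WOP(\g)$ by transfinite induction,
using cut elimination and an embedding theorem of Takeuti \cite{Takeuti}. After A.~Freund
pointed out a flaw, Arai gave a corrected proof in \cite{Arai2}, where the theorem is
stated in the form (\ref{eq:law}). That proof uses two infinitary calculi, an elimination
theorem leading from one to the other, and an extension of Takeuti's theorem.
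In related work, Pakhomov and Walsh \cite{PW} reduce $\omega$-model reflection to iterated
syntactic reflection, and Buriola, Cozzi, Dammrau and Freund \cite{BCDF} determine
proof-theoretic ordinals of well-ordering principles over $\RCA$.

We prove (\ref{eq:law}) as Theorem \ref{th:main}. The hard direction needs no calculus,
no cut elimination and no transfinite induction. It consists of one recursive definition
and one induction on natural numbers (Definition \ref{df:r} and Lemma \ref{lem:r}).
The argument also covers Arai's theorem on common fixed points (Theorem \ref{th:common}).

Several ideas are borrowed. Applying the principle to the Kleene--Brouwer ordering of a
tree that searches for a model is the method of \cite{AR,Rathjen}, which goes back to
Sch\"utte. Combining Takeuti's embedding with substitution in terms is the central idea of
\cite{Arai1}; Lemma \ref{lem:sum} is a finite version of that embedding, in closed form.
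Aiming at a computable descending sequence in the larger ordering follows \cite{MM},
where this is done for Veblen functions by means of iterated jumps. Embeddings built in
stages occur also in \cite{Freund}. What is new, as far as we know, is the recursion
on arrays. The easy direction is essentially Arai's.

\section{Term structures}\label{sect:term}

We recall the setting of \cite[\S2]{Arai1} and \cite[\S2]{Arai2}, leaving out the clauses
that we do not need. All conditions imposed below are assumed to be provable in $\RCA$.

For a linear ordering $X$, let $\{0\}\cup X$ be $X$ with a new least element.
A \emph{term structure} $\g(X)$ consists of terms built from $0$ and constants $\g(c)$,
$c\in\{0\}\cup X$, by $+$ and the possibly partial function symbols of a list
$\mathcal{F}$. The set of legal terms, their ordering and their equality are uniformly
computable from $X$. Equality is a congruence, and we identify equal terms. The ordering
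is linear, the map $c\mapsto\g(c)$ is strictly increasing, and
$\g(c)=\sup_{d<c}\g(d)$ when $c$ is a limit.

\begin{definition}
\begin{enumerate}
\item A term structure is \emph{extendible} if it satisfies the following.
\begin{description}
\item[\rm(Suborder)] If $X$ is a suborder of $Y$, then $\g(X)$ is the substructure of
$\g(Y)$ formed by the terms with constants from $\{0\}\cup X$.
\item[\rm(Indiscernible)] Let $c_{1}<\dots<c_{k}$ and $d_{1}<\dots<d_{k}$ in $X$.
On terms with constants among $\g(0),\g(c_{1}),\dots,\g(c_{k})$, replacing each
$\g(c_{j})$ by $\g(d_{j})$ preserves legality, order and equality.
\end{description}
\item A term structure with a symbol for $\alpha\mapsto\omega^{\alpha}$ is
\emph{exponential} if the usual laws of ordinal addition and exponentiation hold in it.
We need these: $+$ is associative, $0$ is least and neutral, $\alpha+1$ is the successor
of $\alpha$ (where $1=\omega^{0}$), and
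\begin{equation}\label{eq:exp}
\alpha<\beta\ \Rightarrow\ \gamma+\alpha<\gamma+\beta
\ \text{ and }\ 0<\omega^{\alpha}<\omega^{\beta}=\omega^{\alpha}+\omega^{\beta}.
\end{equation}
\end{enumerate}
\end{definition}

Throughout, $\g(X)$ is extendible. The structure $\g'(X)$ is exponential, with constants
$\g'(c)$ and function symbols $\mathcal{F}\cup\{+,\g\}$, one of which is exponentiation.
As in \cite{Arai1} we assume, for $c\in\{0\}\cup X$,
\begin{equation}\label{eq:der}
\begin{gathered}
\beta_{1},\dots,\beta_{k}<\g'(c)\ \Rightarrow\ f(\beta_{1},\dots,\beta_{k})<\g'(c)
\qquad(f\in\mathcal{F}\cup\{+,\g\}),\\
\omega^{\g'(c)}=\g(\g'(c))=\g'(c),\\
\g'(0)=\sup\nolimits_{n}\g^{n}(0),\qquad
\g'(c+1)=\sup\nolimits_{n}\g^{n}(\g'(c)+1),
\end{gathered}
\end{equation}
the last whenever $c$ has a successor $c+1$.

The symbol $\g$ in $D=\g'(X)$ is of course meant to denote the operation $\g$. We spell
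this out. Put $D_{\delta}=\{\xi\in D:0<\xi<\delta\}$.
\begin{itemize}
\item[(a)] The terms of $\g(D\setminus\{0\})$, read as terms of $D$, keep their order and
equality.
\item[(b)] Each element of $D$ below $\g(\delta)$ equals a term of $\g(D_{\delta})$.
\item[(c)] $\g'$ satisfies (Suborder).
\end{itemize}
These conventions are not listed separately in \cite{Arai1}, but they are used there:
(a) to bound the embedding in the hard direction, and (b) and (c) in the easy direction.

For an order preserving map $e:X\to Y$ and $t\in\g(X)$, let $t[e]$ result from $t$ by
replacing each $\g(x)$, $x\in X$, by $\g(e(x))$.

\begin{proposition}\label{prp:sub}
The map $t\mapsto t[e]$ from $\g(X)$ to $\g(Y)$ is order preserving.
If $Y=D\setminus\{0\}$ with $D=\g'(Z)$, it is an order preserving map into $D$, and
$t[e]<\g'(c)$ provided that all values of $e$ are below $\g'(c)$.
\end{proposition}

\begin{proof}
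By (Suborder), $\g(X)$ and $\g(Y)$ are substructures of $\g(X+Y)$, where (Indiscernible)
gives the first claim. The second follows from (a), and the bound from (\ref{eq:der}) by
induction on $t$.
\end{proof}

\begin{theorem}[Arai \cite{Arai1,Arai2}]\label{th:main}
For $\g$ and $\g'$ as above, $\ACA$ proves that the following are equivalent.
\begin{enumerate}
\item $\WOP(\g')$.
\item $(\RCA+\WOP(\g))^{+}$.
\item $(\ACA+\WOP(\g))^{+}$.
\end{enumerate}
\end{theorem}

We argue in $\ACA$ from now on, and begin with the easy implications.

Statements 2 and 3 speak about the same models. Indeed, send
$(c_{1},\dots,c_{k})\in\omega^{X}$ to $\g(c_{1})+\dots+\g(c_{k})\in\g(X)$. The
substitution $e(c)=\g'(c)$ turns this sum into
$\omega^{\g'(c_{1})}+\dots+\omega^{\g'(c_{k})}$, and such sums are ordered
lexicographically by (\ref{eq:exp}). So $\omega^{X}$ embeds computably into $\g(X)$ by
Proposition \ref{prp:sub}. Hence every $\omega$-model of $\RCA+\WOP(\g)$ satisfies $\ACA$,
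by Theorem \ref{th:Girard}.

Next assume 2, and suppose that $X$ is a well-ordering while $s$ is an infinite descending
sequence in $\g'(X)$. Take a model $M$ of $\RCA+\WOP(\g)$ containing $X\oplus s$. Add a
largest element $\top$ to $X$ and put $D=\g'(X\cup\{\top\})$. Call $\delta\in D$
\emph{good} if $M$ contains no infinite descending sequence below $\delta$. This property
is arithmetical in $M$. It holds of $0$ and is preserved by successors and suprema.
If $\delta$ is good, then $\g(D_{\delta})$ is well-ordered in $M$. By (a) and (b) the part
of $D$ below $\g(\delta)$ embeds into it computably in $X$, so $\g(\delta)$ is good, and
by induction so is every $\g^{n}(\delta)$. Transfinite induction on $c$, using
(\ref{eq:der}) and continuity at limits, now shows that every $\g'(c)$ is good.
But $s$ lies below $\g'(\top)$ by (c) and (\ref{eq:der}). This contradiction proves 1.

\section{Model search}\label{sect:search}

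It remains to derive 2 from 1. Fix a set $Q$. The model will be generated by $Q$ and an
infinite list of sequences. The $i$-th sequence is to solve the instance of $\WOP(\g)$
that the $i$-th machine computes from $Q$ and the earlier sequences. We collect the finite
attempts at such a list in a tree. Instances will be presented in finite pieces.

\begin{definition}
A \emph{descent} is a finite or infinite sequence
$(X_{0},t_{0}),(X_{1},t_{1}),\dots$ such that $X_{k}$ is a linear ordering of
$\{1,\dots,m_{k}\}$ with $0<m_{0}<m_{1}<\cdots$, each $X_{k}$ is a suborder of $X_{k+1}$,
$t_{k}\in\g(X_{k})$, and $t_{k+1}<t_{k}$ in $\g(X_{k+1})$.
\end{definition}

For $i\le n$, an \emph{$(i,n)$-array} $a$ is a function from
$\{(j,k):j<i,\ j\le k<n\}$ to the positive integers, given together with its
\emph{width} $i$ and its \emph{height} $n$. Its \emph{column} $j$ is the sequence
$a(j,j),\dots,a(j,n-1)$. We write $a|j$ for the $(j,n)$-array of the first $j$ columns
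($j\le i$), and $a\cut l$ for the $(i,l)$-array contained in $a$ ($i\le l\le n$).

Let $\Phi_{0},\Phi_{1},\dots$ list the Turing functionals, each infinitely often.
We run them with $Q$ and an array as oracles; a computation that asks for an entry outside
the array does not halt. For an $(i,n)$-array $a$, let $P(a)$ be the longest descent of the
form $\Phi_{i}^{Q,a}(0),\dots,\Phi_{i}^{Q,a}(k-1)$ in which each pair is computed within
$n$ steps and each ordering has at most $n-i$ elements. Let $(X_{a},t_{a})$ be its last
pair; if $P(a)$ is empty, put $X_{a}=\emptyset$. Thus
\begin{equation}\label{eq:mono}
|X_{a}|\le n-i,\qquad P(a\cut l)\text{ is an initial segment of }P(a).
\end{equation}

\begin{definition}
An $(i,n)$-array $a$ is \emph{admissible} if the following holds for each $j<i$: whenever
an entry $u$ of column $j$ is directly followed by $v$, and both belong to $X_{a|j}$, then
$v<u$ in $X_{a|j}$. Let $\calt$ be the set of all admissible $(n,n)$-arrays,
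$n\in\mathbb{N}$, ordered by inclusion.
\end{definition}

If $a$ is admissible, then so are $a|j$ and, by (\ref{eq:mono}), $a\cut l$. Reading arrays
row by row, we view $\calt$ as a $Q$-computable tree of finite sequences. Let $\Lambda$ be
its Kleene--Brouwer ordering. We use two facts about $\Lambda$: proper extensions are
smaller, and if $\Lambda$ is not a well-ordering then $\calt$ has an infinite path
\cite[Lemma V.1.3]{Simpson}.

\begin{lemma}\label{lem:path}
If $\calt$ has an infinite path, then $Q$ belongs to a countable coded $\omega$-model of
$\RCA+\WOP(\g)$.
\end{lemma}

\begin{proof}
Let $f$ be the union of the path, and let $M$ consist of the sets computable from $Q$ and
finitely many columns of $f$. Arithmetical comprehension provides a code for $M$. Being
closed under joins and relative computability, $M$ satisfies $\RCA$.

Suppose that $M$ contains a linear ordering $X$ and a descending sequence
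$t_{0}>t_{1}>\cdots$ in $\g(X)$. We need a descending sequence in $X$ that lies in $M$.
Replacing $X$ by a copy of $X+\omega$ (Proposition \ref{prp:sub}), we may assume that its
field is the set of positive integers. Restricting $X$ to sufficiently large sets
$\{1,\dots,m_{k}\}$ gives an infinite descent $(X_{k},t_{k})_{k}$ in $M$. Since each
functional has arbitrarily large indices, there is an $i$ such that $\Phi_{i}$ computes
this descent from $Q$ and the first $i$ columns of $f$. As $a$ runs through the arrays of
width $i$ contained in $f$, the orderings $X_{a}$ exhaust $X$. By admissibility, column
$i$ of $f$ is descending in $X$, and it lies in $M$.
\end{proof}

\section{Ordinal assignment}\label{sect:assign}

Put $D=\g'(\Lambda)$. We assign to each admissible array an element of $D$ that decreases
as the array grows in height. The idea is this. Descending sequences in $X_{a}$ can serve
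as a next column for $a$, so the values of wider arrays rank them. The ranks give an
embedding of $X_{a}$ into $D$, and the image of $t_{a}$ then drops whenever $P(a)$ grows.
While $P(a)$ does not grow, a constant sequence can serve as the next column, and the
value of the resulting array drops instead.

The embedding must remain unchanged when $X_{a}$ acquires new elements. Let $X$ be a
linear ordering of $\{1,\dots,m\}$. For $y\in X$, let $y^{+}$ be the $X$-least element of
$\{1,\dots,y-1\}$ that is $X$-above $y$, if there is one. Put
$d(y)=d(y^{+})^{\frown}(y)$ if $y^{+}$ exists, and $d(y)=(y)$ otherwise. Then $d(y)$ is a
descending sequence in $X$ of length at most $y$. Both $y^{+}$ and $d(y)$ depend only on
the restriction of $X$ to $\{1,\dots,y\}$.

\begin{lemma}\label{lem:sum}
For $\rho:X\to D$ put $e(x)=\sum_{y\le_{X}x}\omega^{\rho(y)}$, where the $y$ are taken in
increasing $X$-order. Then $e:X\to D\setminus\{0\}$ is order preserving.
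If $\rho(y)<\rho(y^{+})$ whenever $y^{+}$ exists, then restricting $X$ and $\rho$ to
$\{1,\dots,m'\}$ does not change $e(x)$ for any $x\le m'$.
\end{lemma}

\begin{proof}
The first claim holds because the summands are positive. For the second, it suffices by
induction to remove the single element $m$. It contributes to $e(x)$, $x\ne m$, only if
$m<_{X}x$. In that case $m^{+}$ is the immediate $X$-successor of $m$, and
$m^{+}\le_{X}x$. So $\omega^{\rho(m)}$ is directly followed in the sum by
$\omega^{\rho(m^{+})}$, which absorbs it.
\end{proof}

Let $a$ be an admissible $(i,n)$-array. Its corner $a\cut i$ is a node of $\calt$, and we
put
\[
\Omega_{a}=\g'(a\cut i).
\]
For a sequence $d$ of positive integers of length $k$ with $1\le k\le n-i$, let $a*d$ be
the $(i+1,i+k)$-array obtained from $a\cut(i+k)$ by adding $d$ as column $i$. By
(\ref{eq:mono}), it is admissible if $d$ is descending in $X_{a}$, and also if the entries
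of $d$ lie outside $X_{a}$. Its corner then properly extends that of $a$, so
\begin{equation}\label{eq:corner}
\Omega_{a*d}<\Omega_{a}.
\end{equation}

\begin{definition}\label{df:r}
For admissible $(i,n)$-arrays $a$ we define, by recursion on $n-i$,
\[
r(a)=\omega^{\Omega_{a}+\beta_{a}}+\gamma_{a}\in D
\]
as follows.
\begin{enumerate}
\item Let $e_{a}:X_{a}\to D$ be the map of Lemma \ref{lem:sum} for
$\rho(y)=r(a*d(y))$. Put $\beta_{a}=t_{a}[e_{a}]$. If $P(a)$ is empty, put
$\beta_{a}=\Omega_{a}$.
\item Put $\gamma_{a}=r(a*(u,\dots,u))$, where $u=|X_{a}|+1$ is repeated $n-i$ times.
If $n=i$, put $\gamma_{a}=\Omega_{a}$.
\end{enumerate}
\end{definition}

Each $d(y)$ has length at most $|X_{a}|\le n-i$. So the finitely many arrays $a*d$ used
here are defined and admissible, and in each of them height minus width is less than $n-i$.
Hence $r$ is a total $Q$-computable function on admissible arrays.

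\begin{lemma}\label{lem:r}
Let $a$ be an admissible $(i,n)$-array.
\begin{enumerate}
\item If $c\in\Lambda$ and $\Omega_{a}<\g'(c)$, then $r(a)<\g'(c)$.
\item If $b=a\cut l$ with $i\le l<n$, then $r(a)<r(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both claims by induction on $n-i$. Write $\Omega=\Omega_{a}$.

1. By (\ref{eq:corner}) and the induction hypothesis, all values $r(a*d)$ used in the
definition of $r(a)$ are below $\Omega$. By (\ref{eq:der}) the values of $e_{a}$ are below
$\Omega$ too. With Proposition \ref{prp:sub} we obtain
\begin{equation}\label{eq:bound}
\beta_{a}<\Omega\ \text{ if $P(a)$ is non-empty},\qquad
\gamma_{a}<\Omega\ \text{ if }n>i.
\end{equation}
In all cases $\beta_{a},\gamma_{a}\le\Omega<\g'(c)$, so $r(a)<\g'(c)$ by (\ref{eq:der}).

2. Note that $\Omega_{b}=\Omega$. If $y^{+}$ exists in $X_{a}$, then $a*d(y^{+})$ is
$a*d(y)$ cut to a smaller height, so $r(a*d(y))<r(a*d(y^{+}))$ by the induction
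hypothesis. For $y\in X_{b}$ the sequence $d(y)$ is the same in $X_{b}$ as in $X_{a}$ and
has length at most $l-i$, so $b*d(y)=a*d(y)$. Therefore Lemma \ref{lem:sum} shows that
$e_{a}$ extends $e_{b}$. In particular
\begin{equation}\label{eq:same}
\beta_{b}=t_{b}[e_{a}]\quad\text{if $P(b)$ is non-empty}.
\end{equation}
By (\ref{eq:mono}) there are two cases.

\smallskip\noindent
{\bf Case 1}. $P(a)=P(b)$. Then $\beta_{a}=\beta_{b}$, and it suffices to see that
$\gamma_{a}<\gamma_{b}$. If $l=i$, this is (\ref{eq:bound}). If $l>i$, the same number $u$
is used for $a$ and $b$. So the array defining $\gamma_{b}$ is the one defining
$\gamma_{a}$ cut to height $l$, and the induction hypothesis applies.

\smallskip\noindent
{\bf Case 2}. $P(a)$ properly extends $P(b)$. Then $\beta_{a}<\beta_{b}$. If $P(b)$ is
empty, this is (\ref{eq:bound}). Otherwise $t_{a}<t_{b}$ in $\g(X_{a})$, and we apply
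Proposition \ref{prp:sub} and (\ref{eq:same}). Since
$\gamma_{a}<\Omega=\omega^{\Omega}\le\omega^{\Omega+\beta_{b}}$, it follows from
(\ref{eq:exp}) that
\[
r(a)=\omega^{\Omega+\beta_{a}}+\gamma_{a}
<\omega^{\Omega+\beta_{a}}+\omega^{\Omega+\beta_{b}}
=\omega^{\Omega+\beta_{b}}\le r(b).\qedhere
\]
\end{proof}

We can now finish the proof of Theorem \ref{th:main}. For each $n$ there is exactly one
$(0,n)$-array $o_{n}$. It has no columns and is therefore admissible. By Lemma \ref{lem:r},
\[
r(o_{0})>r(o_{1})>r(o_{2})>\cdots
\]
is an infinite descending sequence in $\g'(\Lambda)$. If $\WOP(\g')$ holds, $\Lambda$ is
not a well-ordering. So $\calt$ has an infinite path, and Lemma \ref{lem:path} gives the
required model containing $Q$. \qed

\medskip
The totality of $r$ and Lemma \ref{lem:r} were obtained by ordinary induction on formulas
arithmetical in $Q$. Thus the whole argument takes place in $\ACA$.

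\section{Common fixed points}

Let $\alpha$ be a non-empty computable linear ordering. Write $\g_{\xi}$
$(\xi\le\alpha)$ for the Veblen hierarchy $\varphi[\g]_{\xi}$ over $\g_{0}=\g$, as in
\cite[\S5]{Arai1}. We assume that the $\g_{\xi}$ with $\xi<\alpha$ are extendible term
structures, uniformly in $\xi$, and that $\g_{\alpha}$ is exponential. The first two lines
of (\ref{eq:der}) and the conventions (a)--(c) are assumed for every $\xi<\alpha$, with
$\g_{\xi}$ and its function symbols in place of $\g$ and $\mathcal{F}$, and with
$\g_{\alpha}$ in place of $\g'$. The last line of (\ref{eq:der}) becomes
\[
\g_{\alpha}(0)=\sup_{\xi<\alpha,\,n}\g_{\xi}^{n}(0),\qquad
\g_{\alpha}(c+1)=\sup_{\xi<\alpha,\,n}\g_{\xi}^{n}(\g_{\alpha}(c)+1).
\]

\begin{theorem}[Arai \cite{Arai1}]\label{th:common}
Under these assumptions, $\ACA$ together with the linearity of $\alpha$ proves
\[
\WOP(\g_{\alpha})\leftrightarrow
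\bigl(\ACA+\forall\xi<\alpha\,\WOP(\g_{\xi})\bigr)^{+}.
\]
\end{theorem}

\begin{proof}
From right to left, goodness is preserved by every $\g_{\xi}$ with $\xi<\alpha$, so the
transfinite induction of Section \ref{sect:term} goes through.

For the converse, let all pairs of a descent carry a common label $\xi<\alpha$, and let its
terms belong to $\g_{\xi}(X_{k})$. The proof of Lemma \ref{lem:path} then gives a model of
$\RCA+\forall\xi<\alpha\,\WOP(\g_{\xi})$. This model satisfies $\ACA$ because $\omega^{X}$
embeds into $\g_{0}(X)$. Section \ref{sect:assign} applies unchanged with
$D=\g_{\alpha}(\Lambda)$: Proposition \ref{prp:sub} holds for each $\g_{\xi}$, and the
terms $t_{a}$ and $t_{b}$ compared in Lemma \ref{lem:r} come from the same descent, so they
have the same label.
\end{proof}

\end{document}
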